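\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\sept}{\mathrel{-\mkern-5mu\circledast}}
\newcommand{\pt}{\hookrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\emp}{\mathtt{emp}}
\newcommand{\alloc}[1]{\mathtt{alloc}(#1)}
\newcommand{\size}{\mathtt{size}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PVAR}{\mathtt{PVAR}}
\newcommand{\LOC}{\mathtt{LOC}}
\newcommand{\SL}{\mathrm{SL}(*,\wand)}
\newcommand{\HC}{\mathcal{H}_{\mathsf C}(*,\wand)}
\newcommand{\ax}[1]{\textup{(A#1)}}
\newcommand{\eqv}{\dashv\vdash}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Short Completeness Proof for Quantifier-Free Separation Logic}
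\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demri, Lozes and Mansutti introduced a Hilbert-style calculus for
quantifier-free separation logic and proved it sound and complete for the
heaplet semantics. We give a short, self-contained proof of this theorem, for
the same calculus. In place of Boolean combinations of core formulae, our normal
forms are disjunctions of separating conjunctions of single cells, possibly
padded with unnamed cells. The separating conjunction is then handled by
collecting factors, and the magic wand by one lemma, which says that adding a
disjoint heap preserves consistency.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Axiomatising the logic of heaps}
Separation logic~\cite{IO01,Rey02} describes mutable memory by means of two
connectives, the separating conjunction $*$ and its adjoint, the magic wand
$\wand$. Their general laws are those of Boolean BI~\cite{GL06}, but concrete
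heaps obey many more. For the quantifier-free logic $\SL$, Demri, Lozes and
Mansutti~\cite{DLM20,DLM21} determined which laws have to be added. Their
calculus $\HC$ has neither labels nor nominals, and it derives exactly the
valid formulae~\cite[Theorem~6.5]{DLM21}.

\subsection*{Our motivations}
The axioms of $\HC$ are simple, yet the completeness proof fills most of a
64-page article. It establishes completeness for three calculi in turn. Its
basic objects are \emph{core types}, that is, maximal conjunctions of literals
about equality, allocation, pointers and heap size. Core types are convenient
for the Boolean connectives and awkward for the separating ones. For each
separating connective, an elimination formula has to be written down and then
justified literal by literal, and the heavy part is to recover a decomposition
of the heap from a list of literals.

\subsection*{Our contribution}
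We prove the same theorem (Theorem~\ref{thm:main}) in a few pages, by working
with normal forms that are decompositions from the outset. We call them
\emph{patterns}. A product of two patterns is either inconsistent or again a
pattern, which settles the case of $*$. The cost moves to negation, for which we
must show that suitable patterns are provably exhaustive and exclusive. This is
a short argument, carried out once. The magic wand then takes one lemma and one
paragraph. No elimination formula is computed, no subsystem is proved complete,
and no result from the literature is assumed.

Sections~\ref{sec:prelim} and~\ref{sec:system} recall the logic and the
calculus. Patterns are studied in Section~\ref{sec:patterns}, and completeness
is proved in Section~\ref{sec:complete}. Section~\ref{sec:related} records what
the proof owes to earlier work.

\section{Preliminaries}\label{sec:prelim}

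\subsection{Quantifier-free separation logic}
Fix countably infinite sets $\PVAR$ of variables and $\LOC$ of locations. With
$x,y$ ranging over $\PVAR$, the formulae of $\SL$ are
\[
\phi ::= x=y \mid x\pt y \mid \emp \mid \neg\phi \mid \phi\wedge\phi
\mid \phi*\phi \mid \phi\wand\phi .
\]
A \emph{memory state} $(s,h)$ consists of a \emph{store} $s:\PVAR\to\LOC$ and a
\emph{heap} $h$, which is a partial map from $\LOC$ to $\LOC$ with finite domain.
The sum $h_1+h_2$ is defined when the two domains are disjoint, and it is then
the union of the two maps. The Boolean connectives are classical, and
\[
\begin{array}{lcl}
(s,h)\models x=y &\text{iff}& s(x)=s(y),\\
(s,h)\models x\pt y &\text{iff}& s(x)\in\dom h \text{ and } h(s(x))=s(y),\\
(s,h)\models \emp &\text{iff}& \dom h=\emptyset,\\
(s,h)\models \phi*\psi &\text{iff}& h=h_1+h_2 \text{ for some $h_1,h_2$ with }
 (s,h_1)\models\phi \text{ and } (s,h_2)\models\psi,\\
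(s,h)\models \phi\wand\psi &\text{iff}& (s,h+h')\models\psi
 \text{ whenever $h+h'$ is defined and } (s,h')\models\phi.
\end{array}
\]
A formula is \emph{valid} if it holds in every memory state. Let
$\phi[y\leftarrow x]$ be the result of replacing $y$ by $x$ throughout $\phi$.
An immediate induction gives
\begin{equation}\label{eq:subst}
(s,h)\models\phi[y\leftarrow x]\quad\text{iff}\quad (s[y\mapsto s(x)],h)\models\phi .
\end{equation}

\subsection{Abbreviations}
As in~\cite{DLM21}, $\bot$ is $z\neq z$ for some fixed variable $z$, $\top$ is
$\neg\bot$, and $\phi\sept\psi$ is $\neg(\phi\wand\neg\psi)$. The formula
$\alloc{x}$ is $(x\pt x)\wand\bot$, and it expresses $s(x)\in\dom h$. The formula
$\size\geq\beta$ is $\top$ if $\beta=0$, and otherwise
$\neg\emp*\dots*\neg\emp$ with $\beta$ factors. It expresses
$|\dom h|\geq\beta$. Finally, $\size=1$ is
$\size\geq1\wedge\neg(\size\geq2)$. We often call a separating conjunction a
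\emph{product}. The empty conjunction, disjunction and product are $\top$,
$\bot$ and $\emp$, respectively.

\section{The Hilbert-style proof system}\label{sec:system}

The calculus $\HC$ consists of classical propositional logic, with modus ponens,
and of the schemata in Figure~\ref{fig:system}. We keep the numbering
of~\cite[Figure~1]{DLM21}, gaps included.

\begin{figure}[t]
\small
\[
\begin{array}{ll}
\hline\\[-8pt]
\ax{1} & x=x\\
\ax{2} & (\phi\wedge x=y)\imp\phi[y\leftarrow x]\\
\ax{3} & x\pt y\imp\alloc{x}\\
\ax{4} & (x\pt y\wedge x\pt z)\imp y=z\\[3pt]
\hline\\[-8pt]
\ax{7} & (\phi*\psi)\Leftrightarrow(\psi*\phi)\\
\ax{8} & ((\phi*\psi)*\chi)\Leftrightarrow(\phi*(\psi*\chi))\\
\ax{11} & \phi\Leftrightarrow(\phi*\emp)\\
\ax{13} & (\alloc{x}*\alloc{x})\Leftrightarrow\bot\\
\ax{14} & (e*\top)\imp e,\quad\text{for } e\in\{\neg\emp,\ x=y,\ x\neq y,\ x\pt y\}\\
\ax{15} & (\neg\alloc{x}*\neg\alloc{x})\imp\neg\alloc{x}\\
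\ax{16} & ((\alloc{x}\wedge\neg(x\pt y))*\top)\imp\neg(x\pt y)\\
\ax{17} & \alloc{x}\imp((\alloc{x}\wedge\size=1)*\top)\\
\ax{18} & \neg\emp\imp((\size=1)*\top)\\
\ax{19} & (\neg(\size\geq\beta_1)*\neg(\size\geq\beta_2))
          \imp\neg(\size\geq\max(0,\beta_1+\beta_2-1))\\
\ax{20} & (\alloc{x}\wedge\alloc{y}\wedge x\neq y)\imp\size\geq2\\[3pt]
\hline\\[-8pt]
\ax{21} & (\size=1\wedge\bigwedge_{x\in X}\neg\alloc{x})\sept\top\\
\ax{22} & \neg\alloc{x}\imp((x\pt y\wedge\size=1)\sept\top)\\
\ax{23} & \neg\alloc{x}\imp
          ((\alloc{x}\wedge\size=1\wedge\bigwedge_{y\in X}\neg(x\pt y))\sept\top)\\[3pt]
\hline
\end{array}
\]
\[
\frac{\phi\imp\chi}{(\phi*\psi)\imp(\chi*\psi)}\ \text{($*$-Intro)}\qquad
\frac{(\phi*\psi)\imp\chi}{\phi\imp(\psi\wand\chi)}\ \text{($*$-Adj)}\qquad
\frac{\phi\imp(\psi\wand\chi)}{(\phi*\psi)\imp\chi}\ \text{($\wand$-Adj)}
\]
\caption{The calculus $\HC$. Here $X$ ranges over finite sets of variables.}
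\label{fig:system}
\end{figure}

\begin{lem}[Soundness]\label{lem:sound}
Every formula derivable in $\HC$ is valid.
\end{lem}

\begin{proof}
The rules, and the axioms \ax{1}, \ax{3}, \ax{4} and \ax{20}, are read off from
the semantics, and \ax{2} follows from~\eqref{eq:subst}. Heaps form a partial
commutative monoid, whence \ax{7}, \ax{8} and \ax{11}. The domain of $h_1+h_2$ is
the disjoint union of the two domains, whence \ax{13}, \ax{15} and \ax{19}; the
antecedent of \ax{19} is unsatisfiable if $\beta_1$ or $\beta_2$ is zero. The
heap $h_1+h_2$ extends $h_1$, whence \ax{14} and \ax{16}. For \ax{17} and
\ax{18}, split off the cell at $s(x)$ and an arbitrary cell, respectively. For
\ax{21}, \ax{22} and \ax{23}, pick a location $\ell$ outside the finite set
$\dom h\cup s(X)$. The witnesses are the heaps $\{\ell\mapsto\ell\}$,
$\{s(x)\mapsto s(y)\}$ and $\{s(x)\mapsto\ell\}$.
\end{proof}

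We write $\phi\vdash\psi$ when $\phi\imp\psi$ is derivable, and $\phi\eqv\psi$
when both implications are. By \ax{1}, $\bot$ and $\top$ behave as the
propositional constants. The two adjunction rules say that
\begin{equation}\label{eq:adj}
\phi*\psi\vdash\chi\quad\text{iff}\quad\phi\vdash\psi\wand\chi .
\end{equation}
In particular $(\phi\wand\psi)*\phi\vdash\psi$. The next two lemmas are standard
reasoning in Boolean BI.

\begin{lem}\label{lem:bbi}
The connective $*$ is monotone for $\vdash$ in each argument. Up to $\eqv$, it
distributes over finite disjunctions; in particular $\bot*\psi\eqv\bot$.
\end{lem}

\begin{proof}
By \ax{7} it is enough to treat the first argument. If $\phi\vdash\phi'$, then
$\phi\vdash\phi'\vdash\psi\wand(\phi'*\psi)$ and so $\phi*\psi\vdash\phi'*\psi$,
both by~\eqref{eq:adj}. Next let $\theta=\bigvee_i(\phi_i*\psi)$.
By~\eqref{eq:adj}, $\phi_i\vdash\psi\wand\theta$ for all $i$. Hence
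$\bigvee_i\phi_i\vdash\psi\wand\theta$, that is,
$(\bigvee_i\phi_i)*\psi\vdash\theta$. The converse holds by monotonicity.
\end{proof}

From now on we use Lemma~\ref{lem:bbi} and the monoid laws \ax{7}, \ax{8},
\ax{11} freely. Call a formula $\pi$ \emph{persistent} if $\pi*\top\vdash\pi$.

\begin{lem}\label{lem:persist}\leavevmode
\begin{enumerate}
\item[(a)] The formulae $\neg\emp$, $x=y$, $x\neq y$, $x\pt y$ and $\alloc{x}$
are persistent. Persistence is preserved by $\eqv$ and by finite conjunctions
and disjunctions.
\item[(b)] If $\neg\eta$ is persistent, then
$\eta\wedge(\phi*\psi)\vdash(\eta\wedge\phi)*(\eta\wedge\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first four formulae are covered by \ax{14}. Since
$\alloc{x}*(x\pt x)\vdash\bot$, we have
$(\alloc{x}*\top)*(x\pt x)\vdash\bot*\top\vdash\bot$, and~\eqref{eq:adj} gives
$\alloc{x}*\top\vdash\alloc{x}$. The closure properties follow from
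Lemma~\ref{lem:bbi}.

(b) Weaken $\phi$ to $(\eta\wedge\phi)\vee\neg\eta$ and $\psi$ to
$(\eta\wedge\psi)\vee\neg\eta$, and distribute. Each disjunct other than
$(\eta\wedge\phi)*(\eta\wedge\psi)$ has a factor $\neg\eta$, and therefore
implies $\neg\eta$.
\end{proof}

\section{A simple calculus of patterns}\label{sec:patterns}

Fix a finite set $X$ of variables. We shall reason under the hypothesis
\[
D=\bigwedge\{x\neq y\mid x,y \text{ are distinct variables of } X\}.
\]
Aliased variables will be removed by substitution at the very end. Write
$\phi\preceq\psi$ (``$\phi$ \emph{entails} $\psi$'') for
$D\wedge\phi\vdash\psi$, and $\phi\approx\psi$ for mutual entailment. The
relation $\preceq$ is a preorder that contains $\vdash$ and is closed under
propositional reasoning. It also obeys the rules for the separating
connectives, which we shall again use freely.

\begin{lem}\label{lem:relative}
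The connective $*$ is monotone for $\preceq$. Moreover, $\phi*\psi\preceq\chi$
iff $\phi\preceq\psi\wand\chi$.
\end{lem}

\begin{proof}
Both $\neg D$ and $D$ are persistent, by Lemma~\ref{lem:persist}(a). Hence
$D\wedge(\phi*\psi)\eqv(D\wedge\phi)*\psi$, from left to right by
Lemma~\ref{lem:persist}(b), and from right to left because $D*\top\vdash D$. Now
apply Lemma~\ref{lem:bbi} and~\eqref{eq:adj} with $D\wedge\phi$ in place of
$\phi$.
\end{proof}

\subsection*{Introduction to patterns}
For $Y\subseteq X$ let $U_Y=\bigwedge_{x\in Y}\neg\alloc{x}$, and let $U=U_X$.
The formula $\neg U_Y$ is persistent, so Lemma~\ref{lem:persist}(b) applies to
$U_Y$. A \emph{cell formula} is one of the following, where $x,y\in X$ and
$\bullet$ is a new symbol standing for a value that no variable of $X$ names:
\begin{align*}
\gamma &\ =\ (\size=1\wedge U),\\
(x\mapsto y) &\ =\ (x\pt y\wedge\size=1),\\
(x\mapsto\bullet) &\ =\ \bigl(\alloc{x}\wedge\size=1\wedge
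 \textstyle\bigwedge_{y\in X}\neg(x\pt y)\bigr).
\end{align*}
These are the left arguments of $\sept$ in \ax{21}--\ax{23}. Each of them entails
$\size=1$. For every $v\in X\cup\{\bullet\}$, the formula $x\mapsto v$ entails
$\alloc{x}$, by definition or by \ax{3}.

Let $f$ be a partial map from $X$ to $X\cup\{\bullet\}$, and let $k\geq0$. The
\emph{closed pattern} $[f,k]$ is the product of the formulae $x\mapsto f(x)$, for
$x\in\dom f$, and of $k$ copies of $\gamma$. The \emph{open pattern} $[f,k]^+$ is
$[f,k]*U$. In both cases $f$ is the \emph{graph} of the pattern and $k$ is its
\emph{counter}. Informally, $f$ describes the cells whose address is named in
$X$, and there are exactly $k$ other cells (closed case) or at least $k$ (open
case). Two patterns are \emph{disjoint} if their graphs have disjoint domains.

\begin{lem}[Unfolding and multiplication]\label{lem:algebra}\leavevmode
\begin{enumerate}
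\item[(a)] $\emp\preceq U$, and $[f,k]^+\approx[f,k]\vee[f,k+1]^+$.
\item[(b)] Let $\sigma,\tau$ be patterns with graphs $f,f'$ and counters $k,k'$.
If they are not disjoint, then $\sigma*\tau\approx\bot$. If they are disjoint,
then $\sigma*\tau\approx[f\cup f',k+k']$ when both are closed, and
$\sigma*\tau\approx[f\cup f',k+k']^+$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \ax{17} and \ax{14}, $\alloc{x}\preceq\neg\emp*\top\preceq\neg\emp$, so
$\emp\preceq U$. Therefore $U\approx U*\emp\preceq U*U$, while $U*U\preceq U$ by
\ax{15}. Thus $U*U\approx U$, and $\emp\vee(\gamma*U)\preceq U$. Conversely,
\ax{18} and Lemma~\ref{lem:persist}(b) give
\[
U\wedge\neg\emp\ \preceq\ U\wedge((\size=1)*\top)\ \preceq\ \gamma*U .
\]
So $U\approx\emp\vee(\gamma*U)$, and it remains to multiply by $[f,k]$.

(b) If $x\in\dom f\cap\dom f'$, two factors of $\sigma*\tau$ entail $\alloc{x}$,
and \ax{13} applies. Otherwise, reorder the factors and use $U*U\approx U$.
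\end{proof}

For $n\geq1$, the \emph{$n$-types} are the closed patterns with counter less than
$n$ and the open patterns with counter $n$. There are finitely many of them.
Iterating Lemma~\ref{lem:algebra}(a) yields
\begin{align}
&[f,k]^+\approx[f,k]\vee\dots\vee[f,n-1]\vee[f,n]^+ &&\text{if } k\leq n,
\label{eq:up}\\
&[f,k]\preceq[f,k]^+\preceq[f,n]^+ &&\text{if } k\geq n. \label{eq:down}
\end{align}

\begin{exa}
For $X=\{x\}$ there are six $1$-types: $\emp$, $x\mapsto x$, $x\mapsto\bullet$,
and the products of these three formulae with $\gamma*U$.
\end{exa}

\begin{lem}[Literals]\label{lem:literals}
Let $\tau$ be a pattern with graph $f$ and counter $k$. Let $x,y\in X$ and
$m=|\dom f|+k$.
\begin{enumerate}
\item[(a)] If $x\notin\dom f$, then $\tau$ entails $\neg\alloc{x}$ and
$\neg(x\pt y)$.
\item[(b)] If $x\in\dom f$, then $\tau$ entails $\alloc{x}$. It entails $x\pt y$
if $f(x)=y$, and $\neg(x\pt y)$ otherwise.
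\item[(c)] $\tau$ entails $\size\geq m$. If $\tau$ is closed, it entails
$\neg(\size\geq m+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The formulae $\emp$, $\gamma$ and $U$ entail $\neg\alloc{x}$. So does
$z\mapsto v$ for $z\in X\setminus\{x\}$, by \ax{20} and $D$. Hence
$\tau\preceq\neg\alloc{x}$ by \ax{15}, and then $\tau\preceq\neg(x\pt y)$ by
\ax{3}.

(b) We have $\tau\preceq(x\mapsto f(x))*\top$. The formula $x\mapsto f(x)$
entails the stated literals: use \ax{4} and $D$ if $f(x)\in X\setminus\{y\}$, and
the definition in the other cases. These literals pass to $\tau$, the positive
ones by persistence and the negative one by \ax{16}.

(c) The pattern has $m$ cell formulae as factors, each entailing $\neg\emp$. If
$m\geq1$, one copy of $\neg\emp$ absorbs the possible factor $U$, by \ax{14}.
This proves the first claim, which is trivial for $m=0$. For the second, a
product of $j$ cell formulae entails $\neg(\size\geq j+1)$, by induction on $j$.
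The base case is $\emp\preceq\neg\neg\emp$, and the step is \ax{19} with
$\beta_1=2$ and $\beta_2=j+1$.
\end{proof}

\begin{lem}[Partition]\label{lem:partition}
Let $n\geq1$. Then $\top$ entails the disjunction of all $n$-types, and
$\sigma\wedge\tau\preceq\bot$ for any two distinct $n$-types $\sigma,\tau$.
\end{lem}

\begin{proof}
We show, by induction on the size of $Y\subseteq X$, that
\begin{equation}\label{eq:cover}
\top\ \preceq\bigvee_{\dom f\subseteq Y}\bigl([f,0]*U_Y\bigr).
\end{equation}
For $Y=\emptyset$ this reads $\top\preceq\emp*\top$. Assume it for $Y$, and let
$x\in X\setminus Y$, $Z=Y\cup\{x\}$ and $a=(\alloc{x}\wedge\size=1)$. Then
\[
U_Y\wedge\alloc{x}\ \preceq\ a*U_Y\ \preceq\ (a*\alloc{x})\vee(a*U_Z)\ \preceq\ a*U_Z .
\]
The first step uses \ax{17} and Lemma~\ref{lem:persist}(b), the second
$U_Y\preceq\alloc{x}\vee U_Z$, and the third \ax{13}. Propositional reasoning
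gives $a\preceq\bigvee_v(x\mapsto v)$, with $v$ ranging over $X\cup\{\bullet\}$.
Therefore
\[
U_Y\ \preceq\ U_Z\vee\bigvee\nolimits_{v}\bigl((x\mapsto v)*U_Z\bigr).
\]
Inserting this in~\eqref{eq:cover} and distributing gives~\eqref{eq:cover} for
$Z$. For $Y=X$ we obtain $\top\preceq\bigvee_f[f,0]^+$, and the first claim
follows from~\eqref{eq:up}.

For the second claim, we show that $\sigma$ and $\tau$ entail opposite literals,
using Lemma~\ref{lem:literals}. If their graphs have different domains, they
disagree on some $\alloc{x}$. If the graphs have the same domain and differ at
$x$, then one of the two values at $x$ is a variable $y$, and the types disagree
on $x\pt y$. If they have the same graph $f$, then one of them is a closed
pattern $[f,k]$ and the other has a larger counter, so that it entails
$[f,k+1]^+$ by~\eqref{eq:down}. They then disagree on $\size\geq|\dom f|+k+1$.
\end{proof}

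\section{From patterns to full completeness}\label{sec:complete}

We keep the set $X$ of the previous section. The axioms \ax{21}--\ax{23} have not
been used so far. Their only role is the following lemma.

\begin{lem}[Extension]\label{lem:extension}
Let $\sigma,\tau$ be disjoint patterns, and let $\chi$ be any formula with
$\chi\preceq\tau$. If $\chi*\sigma\preceq\bot$, then $\chi\preceq\bot$.
\end{lem}

\begin{proof}
Since $[f,k]\preceq[f,k]^+$, we may assume that $\sigma$ is closed. We argue by
induction on the number of cell formulae in $\sigma$, for all $\tau$ and $\chi$
at once. If there are none, then $\chi*\sigma\approx\chi$. Otherwise
$\sigma\approx c*\sigma'$, where $c$ is a cell formula and $\sigma'$ is the closed
pattern formed by the remaining factors. By Lemma~\ref{lem:algebra}(b), $\tau*c$
is equivalent to a pattern disjoint from $\sigma'$, and $\chi*c$ entails this
pattern. As $(\chi*c)*\sigma'\preceq\bot$, the induction hypothesis gives
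$\chi*c\preceq\bot$. Hence $\chi\preceq c\wand\neg\top$ by adjunction.

On the other hand, $\tau$ entails $c\sept\top$, which is $\neg(c\wand\neg\top)$.
If $c$ is $\gamma$, this is \ax{21}. If $c$ is $x\mapsto v$, then
$\tau\preceq\neg\alloc{x}$ by disjointness and Lemma~\ref{lem:literals}(a), and
\ax{22} or \ax{23} applies. Since $\chi\preceq\tau$, we conclude that
$\chi\preceq\bot$.
\end{proof}

Say that $\phi$ is \emph{$n$-decided} if every $n$-type entails $\phi$ or entails
$\neg\phi$. By Lemma~\ref{lem:partition}, this holds if and only if $\phi$ is
$\approx$-equivalent to a (possibly empty) disjunction of $n$-types. An
$n$-decided formula is $m$-decided for all $m\geq n$, because every $m$-type
either is an $n$-type or entails one by~\eqref{eq:down}.

\begin{lem}[Normal forms]\label{lem:normal}
Every formula whose variables belong to $X$ is $n$-decided for some $n\geq1$.
\end{lem}

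\begin{proof}
The proof is by structural induction. The atomic formulae are $1$-decided. For
$x=y$ this follows from \ax{1} or from $D$, and for $x\pt y$ from
Lemma~\ref{lem:literals}. As for $\emp$, the type $[\emptyset,0]$ is $\emp$
itself. Every other $1$-type has a cell formula as a factor, so it entails
$\neg\emp*\top$ and hence $\neg\emp$.

For the induction step, choose $n$ such that both $\phi$ and $\psi$ are
$n$-decided. Clearly $\neg\phi$ and $\phi\wedge\psi$ are $n$-decided.

\smallskip\noindent
\emph{The formula $\phi*\psi$ is $2n$-decided.} By distributivity, it is
equivalent to a disjunction of products of two $n$-types. By
Lemma~\ref{lem:algebra}(b), each such product is equivalent to $\bot$, to a
closed pattern with counter less than $2n$, or to an open pattern with counter at
most $2n$. Each of these is equivalent to a disjunction of $2n$-types, the last
one by~\eqref{eq:up}.

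\smallskip\noindent
\emph{The formula $\phi\wand\psi$ is $n$-decided.} Let $\tau$ be an $n$-type, and
write $\phi\approx\sigma_1\vee\dots\vee\sigma_r$ with $n$-types $\sigma_i$. If
$\tau*\sigma_i\preceq\psi$ for all $i$, then $\tau*\phi\preceq\psi$, and so
$\tau\preceq\phi\wand\psi$.

Otherwise, fix $\sigma=\sigma_i$ such that $\tau*\sigma\not\preceq\psi$. By
Lemma~\ref{lem:algebra}(b), $\sigma$ and $\tau$ are disjoint and $\tau*\sigma$ is
equivalent to a pattern. This pattern entails a single $n$-type. Indeed, if its
counter is at least $n$, then~\eqref{eq:down} applies. If not, both $\sigma$ and
$\tau$ are closed, and the pattern is itself an $n$-type. The $n$-type so
obtained cannot entail $\psi$, so it entails $\neg\psi$. Thus, for
$\chi=\tau\wedge(\phi\wand\psi)$,
\[
\chi*\sigma\ \preceq\ \tau*\sigma\ \preceq\ \neg\psi
\qquad\text{and}\qquad
\chi*\sigma\ \preceq\ (\phi\wand\psi)*\phi\ \preceq\ \psi .
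\]
So $\chi*\sigma\preceq\bot$, and Lemma~\ref{lem:extension} gives
$\chi\preceq\bot$. This means that $\tau\preceq\neg(\phi\wand\psi)$.
\end{proof}

\begin{thm}[{Demri, Lozes and Mansutti~\cite[Theorem~6.5]{DLM21}}]\label{thm:main}
A formula of $\SL$ is derivable in $\HC$ if and only if it is valid.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, let $\phi$ be valid. We
argue by induction on the number of variables of $\phi$. Let $X$ be the set of
these variables, and let $D$ be as in Section~\ref{sec:patterns}. It suffices to
show $\neg D\vdash\phi$ and $D\vdash\phi$.

Let $x,y\in X$ be distinct. The formula $\phi[y\leftarrow x]$ is valid
by~\eqref{eq:subst} and has fewer variables than $\phi$, so it is derivable. The
instance $(\neg\phi\wedge x=y)\imp\neg\phi[y\leftarrow x]$ of \ax{2} then gives
$x=y\vdash\phi$. Hence $\neg D\vdash\phi$. (If $|X|\leq1$, there is no such pair
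and $D$ is $\top$.)

By Lemma~\ref{lem:normal}, $\phi$ is $n$-decided for some $n$. Let $\tau$ be an
$n$-type, with graph $f$ and counter $k$. Take a store $s$ that is injective on
$X$, and distinct locations $\ell_0,\dots,\ell_k$ outside $s(X)$. Let $h$ be the
heap that sends $\ell_1,\dots,\ell_k$ to $\ell_0$ and, for $x\in\dom f$, sends
$s(x)$ to $s(f(x))$ if $f(x)\in X$ and to $\ell_0$ if $f(x)=\bullet$. Then
$(s,h)$ satisfies $D$ and $\tau$. It also satisfies the valid formula $\phi$, so
soundness rules out $\tau\preceq\neg\phi$. Thus every $n$-type entails $\phi$,
and Lemma~\ref{lem:partition} gives $D\vdash\phi$.
\end{proof}

\begin{rem}\label{rem:small}
The proof never uses the rule ($*$-Intro), and it uses \ax{19} only with
$\beta_1=2$. The calculus therefore stays complete when it is restricted
accordingly.
\end{rem}

\begin{rem}
The wand-free logic with a primitive $\alloc{x}$ is axiomatised
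in~\cite[Theorem~5.6]{DLM21}. Its calculus has no adjunction rules and lacks
\ax{21}--\ax{23}, but it postulates distributivity, $\bot*\phi\Leftrightarrow\bot$
and the persistence of $\alloc{x}$. Our argument proves that theorem as well.
Omit everything that mentions $\wand$, and note that the new atom $\alloc{x}$ is
$1$-decided by Lemma~\ref{lem:literals}.
\end{rem}

\section{Related work}\label{sec:related}

\subsection*{The proof by core formulae}
The calculus and Theorem~\ref{thm:main} are due to Demri, Lozes and
Mansutti~\cite{DLM20,DLM21} (see also~\cite{Man20}), and theirs is the only
earlier completeness proof for it that we know of. We follow their plan of
normalising formulae bottom-up inside the calculus. Several of our ingredients
also have counterparts in~\cite{DLM21}. Special cases of Lemma~\ref{lem:persist}
occur in their Lemmas~5.2 and~6.1. The proof of their Lemma~5.4 passes through a
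product of allocated cells and garbage, which is essentially a pattern. The proof
of their Lemma~6.2 adds cells one at a time, as our Lemma~\ref{lem:extension}
does. The fact that a product of two types lies within one type is close to their
Lemma~6.4, which they prove semantically.

The difference is that they return to conjunctions of literals after every
connective, whereas we keep the products. This removes their two elimination
formulae, made of eight and eleven families of literals, together with the case
analyses that justify them. In Lemmas~\ref{lem:algebra}--\ref{lem:normal},
literals are only read off from patterns. In exchange, we do not obtain their
explicit equivalences between core formulae, which have an interest of their own.

\subsection*{Counting unnamed cells}
That a formula can count unnamed cells only up to a threshold is well known. It
underlies the decidability results of~\cite{Yan01,COY01} and the expressive
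completeness results of~\cite{Loz04,EIP19}, and our $n$-types describe heaps up
to an equivalence of this kind. An abstraction by a graph and a garbage counter
is used by Pagel and Zuleger~\cite{PZ21} to decide a variant of separation logic.
Syntactically, patterns are close to the symbolic heaps of~\cite{BCO04}. What we
verify is that the whole threshold argument can be run inside $\HC$.

\subsection*{Other completeness proofs}
Proving completeness through a finite family of formulae that decide all
formulae of bounded complexity is a classical method in modal
logic~\cite{Fin75}. For spatial logics of trees and of processes, related
size-bounded arguments appear in~\cite{CCG03,MP08}. A complete labelled tableau
calculus for quantifier-free separation logic is given in~\cite{GM10}; it does
not concern derivability in $\HC$.

\section{Conclusion}

The completeness of $\HC$ comes down to three facts about patterns: they
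multiply (Lemma~\ref{lem:algebra}), the $n$-types partition the memory states
provably (Lemma~\ref{lem:partition}), and adding a disjoint pattern preserves
consistency (Lemma~\ref{lem:extension}). Remark~\ref{rem:small} makes a small
step on the question, raised in~\cite{DLM21}, of simplifying the calculus. We
have not examined whether the remaining axioms are independent.

\end{document}
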